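\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Rea}{\operatorname{Re}}

\begin{document}

\title{Self-Consistent Quantum States for Grant Space and\\ Chronology Protection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct self-consistent quantum states for Grant space, the
generalization of Misner space in which the boost is accompanied by a
transverse shift. For every boost, every nonzero shift, and a real scalar
field of any mass and curvature coupling, there is a Hadamard state whose
renormalized stress-energy tensor and $\langle\phi^2\rangle$ are exactly zero
from some Cauchy surface all the way to the chronology horizon. In this region
the two-point function can be made to agree with that of the Minkowski vacuum,
at coincidence, to any given finite order. No parameter of the spacetime or of
the field is tuned. The statement fails if the shift is zero or if the initial
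surface is moved to the infinite past.
\end{abstract}

\maketitle

Hawking's chronology protection conjecture \cite{haw92} asserts that closed
timelike curves (CTCs) cannot form. It is often tested in Misner space
\cite{mis67}, which is Minkowski space modulo a boost of rapidity $b$. There
the Minkowski vacuum with multiple images has a renormalized stress-energy
tensor that diverges at the chronology horizon \cite{his82}. Li and Gott
\cite{li98} (see also Cassidy \cite{cas97}) found that for a conformal scalar
field the Rindler vacuum with multiple images gives zero instead, provided
$b=2\pi$. The flat metric then solves the semiclassical Einstein equation, and
they called such a vacuum self-consistent. Zero stress-energy had been obtained
earlier by Krasnikov \cite{kra96} in two dimensions, and by Sushkov
\cite{sus97} for a massless automorphic field with a special twist angle.
Hiscock \cite{his00} objected that the four-dimensional examples are
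fine-tuned. The Li--Gott cancellation is lost if $b$ is changed, if the
coupling is not conformal, or at first order in a $\lambda\phi^4$ interaction,
and $\langle\phi^2\rangle$ diverges in every case.

Grant space \cite{gra93}, which describes Gott's two-string spacetime
\cite{got91} away from the strings, has a transverse shift $y_0$ as well as a
boost. Li and Gott found no self-consistent vacuum for it when $y_0\neq0$. The
best result we know for that case is due to Boulware \cite{bou92} and to Tanaka
and Hiscock \cite{tan95}: the stress-energy of the image state stays finite at
the horizon, though it is not zero, if the mass satisfies $m|y_0|>b$. For a
lighter conformally coupled field it diverges \cite{gra93,tan95}. In this paper
we construct Hadamard states whose stress-energy tensor vanishes identically in
a region ending at the horizon, for all $b>0$, all $y_0\neq0$, all $m\geq0$ and
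all curvature couplings. We follow Krasnikov \cite{kra96} in cancelling vacuum
polarization by populating modes (see also Ref.~\cite{san20}). In his examples
a constant had to be cancelled, whereas here we must cancel several functions
of time. This is possible because the boost momentum in Grant space is
continuous, a feature pointed out in Ref.~\cite{ber04}.

We use $c=G=\hbar=1$. Grant space is the quotient of Minkowski space by
\begin{equation}
 \Gamma:(t,x,y,z)\mapsto(t\cosh b+x\sinh b,\;x\cosh b+t\sinh b,\;y+y_0,\;z).
\end{equation}
In the past quadrant $t<-|x|$ put $t=-\tau\cosh\chi$ and $x=-\tau\sinh\chi$.
Then
\begin{equation}
 ds^2=-d\tau^2+\tau^2d\chi^2+dy^2+dz^2,\qquad
 (\chi,y)\sim(\chi+b,y+y_0),
\end{equation}
and time runs toward decreasing $\tau$. This region, which we call P, is
globally hyperbolic. The future Cauchy development of the surface $\tau=\tau_0$
ends at the chronology horizon $\tau=0$, beyond which the flat metric continues
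smoothly into regions with CTCs. When $y_0\neq0$ we take $|y_0|$ as the unit of
length and reflect $y$ if necessary, so that $y_0=1$. We write
\[
 s=\ln\tau,\qquad D=\partial/\partial s,\qquad
 \Delta=(\chi-\chi',\,y-y',\,z-z').
\]
The Klein--Gordon equation is then
\begin{equation}
 (D^2+L)\phi=0,\qquad
 L=-\partial_\chi^2+\tau^2(m^2-\partial_y^2-\partial_z^2).
 \label{kg}
\end{equation}

A quasi-free state on P is specified by a Wightman function $G^+(X,X')$ that
solves Eq.~(\ref{kg}) in each argument, has the canonical commutator as its
antisymmetric part, and is a positive kernel. The Wightman functions of two
Hadamard states differ by a smooth function, and each is smooth at spacelike
separation \cite{wal94}. Near coincidence let $G_{\rm reg}=G^+-G_M^+$, where
$G_M^+$ belongs to the Minkowski vacuum. For curvature coupling $\xi$,
\begin{equation}
 \langle T_{ab}\rangle_{\rm ren}=\lim_{X'\to X}
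 \Big[(1-2\xi)\nabla_a\nabla_{b'}-2\xi\nabla_a\nabla_b
 +\big(2\xi-\tfrac12\big)g_{ab}(\nabla_c\nabla^{c'}+m^2)\Big]G_{\rm reg}.
 \label{T}
\end{equation}
We shall prove the following. {\em Let $b>0$, $y_0\neq0$ and $m\geq0$, and let
$r\geq2$ be an even integer. There exist $\tau_0>0$ and a quasi-free Hadamard
state on} P{\em, invariant under translations of $\chi$, $y$ and $z$, such that}
\begin{equation}
 \lim_{X'\to X}\nabla_{a_1}\cdots\nabla_{a_i}\nabla_{b_1'}\cdots\nabla_{b_j'}
 G_{\rm reg}=0\qquad\text{for } i+j\leq r,\quad 0<\tau<\tau_0 .
 \label{main}
\end{equation}
Already for $r=2$ this gives $\langle\phi^2\rangle_{\rm ren}=0$ and
$\langle T_{ab}\rangle_{\rm ren}=0$ for every $\xi$. Below, $C$ denotes
constants that do not depend on $\tau_0$ or on summation indices.

We start from the image state, $G_0^+(X,X')=\sum_nG_M^+(X,\Gamma^nX')$. Its
regularized Wightman function is
\begin{equation}
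 R=\sum_{n\neq0}\Phi(\sigma_n),\qquad
 \sigma_n=2\tau\tau'\cosh(\Delta\chi-nb)-\tau^2-\tau'^2+(\Delta y-n)^2+\Delta z^2,
 \label{R}
\end{equation}
where $\Phi(\sigma)=(4\pi)^{-2}\int_0^\infty\lambda^{-2}
e^{-m^2\lambda-\sigma/4\lambda}d\lambda$. For every $m\geq0$,
\begin{equation}
 0<(-1)^j\Phi^{(j)}(\sigma)\leq\frac{j!}{4\pi^2\sigma^{j+1}}\qquad(\sigma>0).
 \label{Phi}
\end{equation}
On compact sets $\sigma_n$ grows exponentially with $|n|$. Thus $G_0^+$ is
locally a finite sum of Minkowski Wightman functions plus a smooth function,
and has Hadamard form.

To see that $G_0^+$ is positive, let $q=(\nu,k)$ with $k=(k_y,k_z)$, and let
$\kappa^2=k^2+m^2$. In the past quadrant \cite{bir82},
\begin{equation}
 G_M^+=\int\frac{d^3q}{(2\pi)^3}\,u\bar u'\,e^{iq\cdot\Delta},\qquad
 u=\frac{\sqrt\pi}{2}e^{-\pi\nu/2}H^{(1)}_{i\nu}(\kappa\tau),
\end{equation}
where a prime on a mode function means evaluation at $\tau'$. The $n$th image
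carries the phase $e^{-in(\nu b+k_y)}$. After smearing with test functions, the
image series converges absolutely, and the integrand is rapidly decreasing and
continuous, except for a logarithmic singularity at $k=0$ when $m=0$. Poisson's
formula therefore applies and gives
\begin{equation}
 G_0^+=\int u\bar u'\,e^{iq\cdot\Delta}d\mu,\qquad
 d\mu=d\nu\,d\mu_\nu,\qquad
 d\mu_\nu=\frac1{4\pi^2}\sum_{k_y\in-\nu b+2\pi\mathbb Z}dk_z .
 \label{modes}
\end{equation}
This is a positive kernel. Note that every real value of $\nu$ occurs.

Next we reduce Eq.~(\ref{main}) to finitely many equations. For all the states
we construct, $G_{\rm reg}$ depends on $(\tau,\tau',\Delta)$, is even in
$\Delta$, and is symmetric in $\tau$ and $\tau'$. Let
$h(s,\Delta)=G_{\rm reg}|_{\tau'=\tau}$, and let $\mathcal W$ be the space of
real even polynomials in $q$ of degree at most $r$. For $w\in\mathcal W$ define
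the moments
\begin{equation}
 h_w(s)=w(-i\partial_\Delta)\,h\big|_{\Delta=0},
\end{equation}
and define $R_w$ from $R$ in the same way. At $\tau'=\tau$ the symmetry and
Eq.~(\ref{kg}) give
\begin{equation}
 DG_{\rm reg}=D'G_{\rm reg}=\tfrac12Dh,\qquad
 DD'G_{\rm reg}=\tfrac12D^2h+Lh .
 \label{diag}
\end{equation}
Higher time derivatives can be eliminated with Eq.~(\ref{kg}), and moments of
odd degree vanish. Hence Eq.~(\ref{main}) holds if $h_w=0$ for all
$w\in\mathcal W$ and all $s<s_0\equiv\ln\tau_0$.

These conditions are not independent. By Eq.~(\ref{kg}), the derivative of
$DD'G_{\rm reg}$ along $\tau'=\tau$ is $-LDh$. Comparison with
Eq.~(\ref{diag}) shows that, for $w$ of degree at most $r-2$,
\begin{equation}
 D^3h_w+4Dh_{\nu^2w}+4\tau^2(D+1)h_{\kappa^2w}=0 .
 \label{cons}
\end{equation}
For each multi-index $\alpha=(\alpha_y,\alpha_z)$ with $|\alpha|\leq r$, let
$w_\alpha=\nu^{\epsilon}k^\alpha$, where $\epsilon=\epsilon_\alpha$ is $0$ for
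even $|\alpha|$ and $1$ for odd $|\alpha|$. These are all the monomials in
$\mathcal W$ of degree at most one in $\nu$. It is enough to arrange that
\begin{align}
 \lim_{s\to-\infty}h_w(s)&=0\quad\text{for all }w\in\mathcal W,\label{c1}\\
 h_{w_\alpha}(s)&=0\quad\text{for all }\alpha\text{ and all }s<s_0 .\label{c2}
\end{align}
Indeed, if $h_w$ and $h_{\kappa^2w}$ vanish for $s<s_0$, then $h_{\nu^2w}$ is
constant there by Eq.~(\ref{cons}), and so is zero by Eq.~(\ref{c1}). Induction
on the degree in $\nu$ then gives $h_w=0$ for every $w\in\mathcal W$.

We need to know how the image moments behave near the horizon. Let
$\mathcal H$ be the space of smooth real functions of $s$ that are square
integrable, with all their derivatives, on every half-line $(-\infty,s_1)$. We
claim that each $R_w$ has a finite limit $c(w)$ as $s\to-\infty$, and that
\begin{equation}
 R_{w_\alpha}-c(w_\alpha)\in D^{\epsilon_\alpha}\mathcal H .
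 \label{img}
\end{equation}
Set $\tau'=\tau$ in Eq.~(\ref{R}). At $\Delta=0$ we have $\sigma_n=n^2+d_n$,
with $d_n=4\tau^2\sinh^2(nb/2)$. Every derivative of $\sigma_n$ with respect to
$s$ and $\Delta$ is bounded there by $C\sigma_n$. Those containing $D$ or
$\partial_\chi$ are bounded by $Cd_n$, since $\cosh nb\leq C\sinh^2(nb/2)$ for
$n\neq0$. By the chain rule and Eq.~(\ref{Phi}), every derivative of
$\Phi(\sigma_n)$ is bounded by $Cn^{-2}$, and those containing $D$ or
$\partial_\chi$ are bounded by
\begin{equation}
 \frac{Cd_n}{(n^2+d_n)^2}\leq\frac{C}{n^2}\,e^{-2|s-s_n|},\qquad
 s_n=\ln\frac{|n|}{2\sinh(|n|b/2)}=O(|n|).
 \label{bump}
\end{equation}
The right side is summable over $n$ in both $L^1(\mathbb R)$ and
$L^2(\mathbb R)$. Its integral from $-\infty$ to $s$ is at most
$Cn^{-2}\min(1,e^{2(s-s_n)})$, whose norm in $L^2(-\infty,s_1)$ is
$O(|n|^{-3/2})$ and so is summable too. Applied to $DR_w$, these bounds show
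that $c(w)$ exists and that $R_w-c(w)\in\mathcal H$. If $\epsilon_\alpha=1$,
they apply to $R_{w_\alpha}$ itself, so $c(w_\alpha)=0$ and the primitive of
$R_{w_\alpha}$ lies in $\mathcal H$. This proves the claim.

We now modify the state. The idea is to cancel the time dependence of the
moments by adding classical noise, in modes that oscillate as $e^{i\nu s}$ near
the horizon. Positivity forces the noise to add constants to the moments as
well. We cancel these, together with the $c(w)$, by adjusting a thermal
population that is already present in the image state.

The modes we need are
\begin{equation}
 E=\tau^{i\nu}\sum_{l=0}^\infty\frac{(-\kappa^2\tau^2/4)^l}{l!\,(1+i\nu)_l},
 \qquad
 v=\Big(\frac{\pi}{2\sinh\pi|\nu|}\Big)^{1/2}J_{i|\nu|}(\kappa\tau),
\end{equation}
where $(\cdot)_l$ is the rising factorial. Up to a phase independent of $\tau$,
$\sqrt{2|\nu|}\,v$ equals $E$ for $\nu>0$ and $\bar E$ for $\nu<0$. The
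connection formula for Hankel functions reads
$u=(e^{\pi|\nu|/2}v-e^{-\pi|\nu|/2}\bar v)/\sqrt{2\sinh\pi|\nu|}$. It follows
that, for $\nu\neq0$ and $\kappa>0$,
\begin{equation}
 u\bar u'=v\bar v'+N\Rea(E\bar E')-\Rea(\gamma EE'),\qquad
 N=\frac1{|\nu|(e^{2\pi|\nu|}-1)},
 \label{bog}
\end{equation}
for a function $\gamma(q)$ with $|\gamma|=(2|\nu|\sinh\pi|\nu|)^{-1}$. The
second term is the thermal population of the $v$ modes, and the third is their
pair correlation.

Let $\Omega$ be the set of modes with $1\leq|\nu|\leq2$ and $K\leq|k|\leq2K$,
where $K$ is a large number. Let $Q\in\mathcal W$, and let $a(q)$ be a complex
function that vanishes for large $|k|$. We take
\begin{equation}
 G^+=G_0^++\int\Rea\Big[(|a|-NQ1_\Omega)E\bar E'+(a+\gamma1_\Omega)EE'\Big]
 \cos(q\cdot\Delta)\,d\mu .
 \label{state}
\end{equation}
This is a Hadamard state provided that
\begin{equation}
 Q\leq1\ \text{ on }\Omega,\qquad
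 \int\langle\nu\rangle^j|a|\,d\mu<\infty\ \text{ for all }j,
 \label{adm}
\end{equation}
where $\langle\nu\rangle=(1+\nu^2)^{1/2}$. The second condition makes the added
term a smooth real symmetric bisolution, invariant under $\Gamma$ in each
argument. The commutator and the singularities are therefore unchanged. To
check positivity, use Eqs.~(\ref{modes}) and (\ref{bog}) to write
\begin{align}
 G^+={}&\int_{q\notin\Omega}u\bar u'e^{iq\cdot\Delta}d\mu
 +\int_\Omega\big[v\bar v'+N(1-Q)\Rea(E\bar E')\big]e^{iq\cdot\Delta}d\mu
 \nonumber\\
 &+\int\Rea\big[|a|E\bar E'+aEE'\big]\cos(q\cdot\Delta)\,d\mu .
\end{align}
The first two integrals are positive kernels when $Q\leq1$. So is the third,
which is the noise, because $|a||Y|^2+\Rea(aY^2)\geq0$ for every complex
number $Y$.

To compute the moments, write $|E|^2=1+\eta$ and
$E^2=e^{2i\nu s}(1+\tilde\eta)$. Since
$|(1+i\nu)_l|\geq\langle\nu\rangle$ for $l\geq1$, multiplying the series for
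$E$ gives
\begin{equation}
 \eta=\sum_{l\geq1}\beta_l\tau^{2l},\qquad
 \tilde\eta=\sum_{l\geq1}\tilde\beta_l\tau^{2l},\qquad
 |\beta_l|,\,|\tilde\beta_l|\leq\frac{(\kappa^2/2)^l}{l!\,\langle\nu\rangle}.
 \label{beta}
\end{equation}
The moments of the state (\ref{state}) are
\begin{equation}
 h_w=R_w+\int w\Big\{(|a|-NQ1_\Omega)(1+\eta)
 +\Rea\big[(a+\gamma1_\Omega)e^{2i\nu s}(1+\tilde\eta)\big]\Big\}d\mu .
 \label{hw}
\end{equation}
By the Riemann--Lebesgue lemma the oscillating term tends to zero as
$s\to-\infty$. So Eq.~(\ref{c1}) holds if $Q=Q_0+Q_a$, where
$Q_0,Q_a\in\mathcal W$ satisfy
\begin{equation}
 \int_\Omega NQ_0w\,d\mu=c(w),\qquad
 \int_\Omega NQ_aw\,d\mu=\int|a|w\,d\mu\qquad\text{for all }w\in\mathcal W .
 \label{Q}
\end{equation}
These are finite linear systems. Use the basis $\nu^j(k/K)^\alpha$ of
$\mathcal W$, whose elements are bounded on $\Omega$ uniformly in $K$. The Gram
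matrix of this basis for the measure $N1_\Omega d\mu$, divided by $K^2$, is a
Riemann sum in $k_y/K$ with mesh $2\pi/K$. As $K\to\infty$ it tends to the Gram
matrix of independent polynomials over a fixed region with nonempty interior,
which is positive definite. The values of $c$ on the basis stay bounded. Hence
Eqs.~(\ref{Q}) have unique solutions for large $K$, and
$\sup_\Omega|Q_0|=O(K^{-2})$. We fix $K$ once and for all so that
$\sup_\Omega|Q_0|\leq\frac12$. Then $Q_a$ is a linear function of $|a|$.

It remains to choose $a$ so that Eq.~(\ref{c2}) holds. For each $\nu$, exactly
$r+1$ allowed values of $k_y$ lie in $[0,2\pi(r+1))$. Their Vandermonde matrix
has bounded entries and a nonzero determinant independent of $\nu$, so its
inverse is bounded. Combine this inverse with the polynomials on
$0\leq k_z\leq1$ that are dual to $1,k_z,\dots,k_z^r$. We obtain bounded real
measurable functions $\psi_\alpha(q)$, supported in a fixed bounded range of
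$k$, with
\begin{equation}
 \int\psi_\alpha k^{\alpha'}d\mu_\nu=\delta_{\alpha\alpha'}
 \qquad\text{for all }\nu\text{ and }|\alpha|,|\alpha'|\leq r .
\end{equation}
Our unknowns are real functions
$g_\alpha(s)=\int\hat g_\alpha(\nu)e^{2i\nu s}d\nu$, with Sobolev norms
$\|g\|_j^2=\sum_\alpha\int\langle\nu\rangle^{2j}|\hat g_\alpha|^2d\nu$. We set
\begin{equation}
 a=\sum_\alpha(2i)^{\epsilon_\alpha}\hat g_\alpha(\nu)\psi_\alpha(q),
 \qquad\text{so that}\qquad
 \int w_\alpha\,a\,e^{2i\nu s}d\mu=D^{\epsilon_\alpha}g_\alpha .
 \label{a}
\end{equation}
The Cauchy--Schwarz inequality gives
\begin{equation}
 \int\langle\nu\rangle^j|a|\,d\mu\leq C_j\|g\|_{j+1},\qquad
 \sup_\Omega|Q_a|\leq C\|g\|_{r+1}.
 \label{cs}
\end{equation}
Inserting Eqs.~(\ref{Q}) and (\ref{a}) into Eq.~(\ref{hw}), we find
\begin{equation}
 h_{w_\alpha}=D^{\epsilon}\big(g_\alpha+f_\alpha+Z_\alpha[g]\big),
 \qquad\epsilon=\epsilon_\alpha,
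 \label{split}
\end{equation}
where
\begin{align}
 D^{\epsilon}f_\alpha&=R_{w_\alpha}-c(w_\alpha)
 +\int_\Omega w_\alpha\big[\Rea(\gamma E^2)-NQ_0\eta\big]d\mu ,\label{f}\\
 Z_\alpha[g]&=\sum_{l\geq1}\tau^{2l}\left[
 \int\frac{w_\alpha(|a|-NQ_a1_\Omega)\beta_l}{(2l)^{\epsilon}}\,d\mu
 +\Rea\int\frac{w_\alpha\,a\,\tilde\beta_l\,e^{2i\nu s}}
 {(2l+2i\nu)^{\epsilon}}\,d\mu\right].\label{Z}
\end{align}
The function $f_\alpha$ does not depend on $g$, and it can be taken in
$\mathcal H$. For the image term this is Eq.~(\ref{img}). The leading part of
the term with $\gamma$ is the Fourier transform of a bounded function supported
in $1\leq|\nu|\leq2$, and remains so after division by $2i\nu$. The other terms
are $O(\tau^2)$ with all their derivatives, and so are their primitives.

We now estimate $Z$. The momentum $k$ is bounded in all the integrals in
Eq.~(\ref{Z}). The first integral is independent of $s$. By Eqs.~(\ref{beta})
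and (\ref{cs}) and the inequality $\big||a|-|\tilde a|\big|\leq|a-\tilde a|$,
it is a Lipschitz function of $g$ in the norm $\|\cdot\|_{r+1}$, with constant
at most $C^l/l!$. The second integral is linear in $g$. Since
$|\nu|\leq|2l+2i\nu|$ and $\tilde\beta_l$ supplies a factor
$\langle\nu\rangle^{-1}$, its norm $\|\cdot\|_{j+1}$ is at most
$(C^l/l!)\|g\|_j$.

Let $\theta$ be the translate by $s_0$ of a fixed smooth cutoff, with
$\theta=1$ for $s\leq s_0$ and $\theta=0$ for $s\geq s_0+1$. Both
$\|\theta\tau^{2l}\|_j$ and the norm of multiplication by $\theta\tau^{2l}$ on
the $j$th Sobolev space are at most $C_jl^j(e\tau_0)^{2l}$. Summing over $l$,
we obtain
\begin{equation}
 \big\|\theta Z[g]-\theta Z[\tilde g]\big\|_{j+1}
 \leq C_j\tau_0^2\,\|g-\tilde g\|_j\qquad(j\geq r+1,\ \tau_0\leq1).
 \label{lip}
\end{equation}
Also $Z[0]=0$. For small $\tau_0$ the contraction mapping theorem therefore
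gives a unique real solution, in the Sobolev space of order $r+1$, of
\begin{equation}
 g=-\theta\,(f+Z[g]),
 \label{fix}
\end{equation}
and this solution satisfies $\|g\|_{r+1}\leq2\|\theta f\|_{r+1}$. Because
$f_\alpha\in\mathcal H$, the right side of this bound tends to zero as
$\tau_0\to0$. By Eq.~(\ref{cs}) we can thus fix $\tau_0$ so small that
$|Q_a|\leq\frac12$ on $\Omega$. Equations (\ref{lip}) and (\ref{fix}) show that
$\|g\|_{j+1}$ is finite whenever $\|g\|_j$ is, so all these norms are finite.
Both conditions (\ref{adm}) now hold. Finally, $\theta=1$ for $s<s_0$, so
Eqs.~(\ref{split}) and (\ref{fix}) give Eq.~(\ref{c2}). This completes the
proof of Eq.~(\ref{main}). In particular,
\begin{equation}
 \langle T_{ab}\rangle_{\rm ren}=0,\qquad
 \langle\phi^2\rangle_{\rm ren}=0\qquad(0<\tau<\tau_0).
\end{equation}

The semiclassical Einstein equation is therefore solved exactly, with no
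back-reaction, from a regular initial surface up to the chronology horizon. The
state is mixed, and it depends on $b$, $y_0$ and $m$, but none of these has to
take a special value. For $m=0$ the shift is the only length in the problem, so
$\tau_0$ is a multiple of $|y_0|$ that depends only on $b$ and $r$. Since the
state is quasi-free, every nonconstant Wick monomial with at most $r$
derivatives has zero expectation value for $\tau<\tau_0$, as in the Minkowski
vacuum. In particular the first-order interaction energy
$\lambda\langle\phi^2\rangle^2/8$, which Hiscock found to diverge in the
Li--Gott vacuum \cite{his00}, is zero here. We make no claim about higher
orders in $\lambda$.

The shift cannot be dispensed with. In Misner space ($y_0=0$), every Hadamard
state on P satisfies
\begin{equation}
 \lim_{\tau\to0}\tau^4\langle2T_{\tau\tau}-T_{zz}\rangle_{\rm ren}
 =-(A_1+3A_2)<0,\qquad
 A_j=\frac1{4\pi^2}\sum_{n\geq1}\frac{1}{[2\sinh^2(nb/2)]^{j}},
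 \label{mis}
\end{equation}
for all $b$, $m$ and $\xi$. For the image state with $m=0$, Eq.~(\ref{T}) gives
$\tau^4\langle T_{\tau\tau}\rangle=-A_2-2\xi A_1$ and
$\tau^4\langle T_{zz}\rangle=A_2+(1-4\xi)A_1$, in agreement with
Refs.~\cite{his82,tan95}. For $m>0$ the same values are the limits as
$\tau\to0$, by Eq.~(\ref{Phi}) and dominated convergence. Any other Hadamard
state differs from the image state by a smooth bisolution $S$, which we bound
as is done at black hole Cauchy horizons \cite{hol20}. For a real solution
$\varphi$ with compactly supported data,
\begin{equation}
 D\int\big[(D\varphi)^2+(\partial_\chi\varphi)^2+\tau^2U\big]d\chi\,dy\,dz
 =2\tau^2\int U\,d\chi\,dy\,dz\geq0,
\end{equation}
where $U=(\partial_y\varphi)^2+(\partial_z\varphi)^2+m^2\varphi^2$. So for
$s\leq0$ the $L^2$ norm of $D\varphi$ is bounded, and that of $\varphi$ is
$O(1+|s|)$. The same holds for spatial derivatives of $\varphi$, and hence
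pointwise by Sobolev's inequality. Signals travel at most a unit distance in
$y$ and $z$ during $0<\tau<1$, so the constants depend only on finitely many
derivatives of the data on a compact set. Applying this in each argument of
$S$, and using Eq.~(\ref{kg}) for second time derivatives, we find that $S$
contributes only $O(\tau^{-2}\ln^2\tau)$ to $\langle T_{\tau\tau}\rangle$ and
$\langle T_{zz}\rangle$. This proves Eq.~(\ref{mis}). Thus, among the
spacetimes considered here, a Hadamard state that is self-consistent up to the
horizon exists if and only if $y_0\neq0$.

There is no conflict with Ref.~\cite{li98}, because the function used there is
not that of a Hadamard state on P. Continue Eq.~(8) of that paper to P, and
take two points with the same $\tau$ and $\chi$ at transverse distance
$2\tau\sin(\vartheta/2)$. The result is
\begin{equation}
 G^{(1)}=\frac{\vartheta}{2\pi^2\tau^2\sin\vartheta}
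 \sum_{n=-\infty}^\infty\frac1{\vartheta^2+n^2b^2}.
\end{equation}
This diverges as $\vartheta\to\pi$, although the points remain spacelike
separated.

Nor can we take $\tau_0=\infty$ in Eq.~(\ref{main}). Suppose that $y_0=1$ and
that a Hadamard state invariant under translations of $\chi$, $y$ and $z$ has
$\langle T_{ab}\rangle_{\rm ren}=0$ for $\xi=0$ on all of P. By Bochner's
theorem its Wightman function is a superposition over $q$. On the set
$\kappa>0$ it is described by a positive measure $d\mathcal N$ of $u$ quanta,
together with pair correlations that vanish if $d\mathcal N$ does. Let $B$ be a
compact subset of this set with $B=-B$. Resetting the modes in $B$ to the $u$
vacuum gives another Hadamard state, with energy density $-\rho_B$. The
asymptotic form of the Hankel function gives
$\tau\rho_B\to\int_B\kappa\,d\mathcal N$ as $\tau\to\infty$.

Now consider the geodesic segment $\tau_1<\tau<e^{b/2}\tau_1$ at fixed $\chi$,
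$y$ and $z$. Its double cone is spacelike to its images, so it is a causally
convex copy of a Minkowski double cone. On such a segment every Hadamard state
of a minimally coupled field obeys the quantum inequality
\cite{few98,few06}
\begin{equation}
 \int\zeta^2\langle T_{\tau\tau}\rangle_{\rm ren}\,d\tau\geq
 -\frac1{16\pi^2}\int\Big(\frac{d^2\zeta}{d\tau^2}\Big)^2d\tau
\end{equation}
for smooth real $\zeta$ supported in the segment. Take $\zeta$ to be a fixed
nonzero function of $\tau/\tau_1$ and let $\tau_1\to\infty$. The right side
tends to zero, so $\int_B\kappa\,d\mathcal N=0$. The original state can
therefore differ from the image state only in modes with $\kappa=0$, which do
not depend on $y$ or $z$. But then Eqs.~(\ref{T}) and (\ref{Phi}) give
$\langle T_{yy}-T_{zz}\rangle_{\rm ren}
=-4\sum_{n\neq0}n^2\Phi''(\sigma_n)<0$, a contradiction.

Our result concerns only the approach to the horizon. Self-intersecting null
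geodesics accumulate on the horizon from the other side, and they prevent any
state from being continued through it with Hadamard form \cite{kay97,cra96}.
Moreover, the horizon of Grant space is not compactly generated \cite{gra93},
and we have not studied the stability of our solutions or fields of higher
spin. The result therefore does not refute the chronology protection
conjecture. It shows that in Grant space the growth of the vacuum polarization
of a scalar field before the horizon, even a massless one, depends on the
state and can be removed completely.

\end{document}
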